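\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Entropy thresholds]{Entropy thresholds for starlike differentiation
and for restricted summability of Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\D{\mathbb D}
\def\F{\mathcal F}
\def\G{\mathcal G}

\begin{document}

\begin{abstract}
Let $d\ge 2$ and let $(a_k)$ be a summable sequence of positive numbers. We prove that
the dilates of every union of centered boxes in $\R^d$ with volumes $a_k$ differentiate
$L^1$ if and only if $\sum a_k\log(1/a_k)<\infty$. Thus the classical entropy condition
for starlike sets cannot be relaxed for any sequence of volumes. We also find the
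critical modulus of continuity, in the double logarithmic scale, for the
Marcinkiewicz--Zygmund theorem on restricted summability. For a convex summability
function $\theta$ with $1-\theta(s)=O((\log\log 1/s)^{-\beta})$, the theorem holds when
$\beta>1$. When $\beta=1$, the cubic means of an integrable function can diverge
everywhere.
\end{abstract}

\maketitle

\footnotetext{\emph{2020 Mathematics Subject Classification:} primary 42B25;
secondary 42B08, 28A15.\\
\emph{Key words and phrases:} starlike sets, maximal operators, entropy condition,
restricted summability.}

\section{Introduction}
\label{sec:intro}

Many approximate identities in several variables are superpositions of averages over
boxes of different shapes. The dilates of a single box give a maximal operator of weak
type $(1,1)$, with a constant that does not depend on the box. Since weak $L^1$ is not
normable, such estimates cannot simply be added. The lemma of Stein and N.\,J.~Weiss
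\cite{SW} allows one to add them when the coefficients have finite entropy, and this is
how a number of almost everywhere convergence theorems in $L^1$ are proved.

This argument lets each shape choose its own dilation, whereas in the original operator
all the shapes are dilated together. One may therefore suspect that the entropy
condition is an artifact of the proof. The aim of this article is to decide the matter
in two classical settings.

The first is differentiation through starlike sets. By a \emph{box} we mean a
rectangular parallelepiped centered at the origin, with edges parallel to the axes.
Let $a=(a_k)$ be a finite or infinite sequence of positive numbers with sum $1$, and put
$$
H(a)=\sum_k a_k\log\frac1{a_k}.
$$
We denote by $\mathcal S_d(a)$ the class of all sets $S=\bigcup_k R_k\subset\R^d$,
where $R_k$ is a box of volume $a_k$. Every such set is starlike with respect to the
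origin and has finite measure. Define
$$
M_Sf(x)=\sup_{t>0}\frac1{t^d}\int_{tS}|f(x-w)|\,dw,
$$
and let $\|M_S\|$ be the quasinorm of $M_S\colon L^1(\R^d)\to L^{1,\infty}(\R^d)$.
This operator is bounded on $L^p$ for $p>1$. For $p=1$ one has the following criterion,
which goes back to C.\,P.~Calder\'on's work on starlike sets \cite{Ca}. Weighted versions
were studied by Chanillo, Watson and Wheeden \cite{CWW}.

\begin{thm}[\cite{SW}, \cite{Ca}]\label{known}
If $H(a)<\infty$ and $S\in\mathcal S_d(a)$, then $\|M_S\|\le C(1+H(a))$. In particular,
the averages of any $f\in L^1(\R^d)$ over $x+tS$ tend to $f(x)$ almost everywhere
as $t\to0$.
\end{thm}

The second setting is the summability of multiple Fourier series. Let $\Theta$ be the
class of even continuous functions $\theta$ on $\R$ which are convex on $[0,\infty)$,
vanish on $[1,\infty)$ and satisfy $\theta(0)=1$. For $f\in L^1(\T^d)$ and positive
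integers $N_1,\ldots,N_d$, consider the means
$$
\sigma^{\theta}_{N_1,\ldots,N_d}f(x)=\sum_{m\in\Z^d}
\theta\Big(\frac{m_1}{N_1}\Big)\cdots\theta\Big(\frac{m_d}{N_d}\Big)
\widehat f(m)\,e^{2\pi i m\cdot x}.
$$
They converge to $f$ almost everywhere for every $\theta\in\Theta$ if $d=1$, and in any
dimension if $f\in L^p$ with $p>1$. For $d\ge2$ and $f\in L^1$, one lets the $N_i$ tend
to infinity \emph{restrictedly}, which means that the ratios $N_i/N_j$ stay bounded.
Marcinkiewicz and Zygmund \cite{MZ} proved restricted almost everywhere convergence of
the Fej\'er means, given by $\theta(s)=(1-|s|)_+$. Their theorem has been extended to many
other methods, under decay conditions on the kernel; see the survey \cite{We}.

We are thus led to the following questions.
\begin{itemize}
\item[1)] Can the condition $H(a)<\infty$ in Theorem \ref{known} be removed, or at least
weakened?
\item[2)] How regular must $\theta$ be at the origin for the Marcinkiewicz--Zygmund
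theorem to hold?
\end{itemize}

The closest earlier work concerns the rough maximal operator
$$
M_\Omega f(x)=\sup_{t>0}\frac1{t^d}\int_{|w|<t}|\Omega(w/|w|)f(x-w)|\,dw .
$$
Here R.~Fefferman \cite{Fe} proved the weak type $(1,1)$ under an entropy condition.
Hudson \cite{Hu} and Christ and Rubio de Francia \cite{CR} then obtained it for classes
of kernels which need not satisfy that condition. Stein's question whether integrability
of $\Omega$ is enough was recently answered by Chen, Ji and Wang.

\begin{thm}[\cite{CJW}]\label{CJW}
For $d\ge2$ there exists $\Omega\in L^1(S^{d-1})$ such that $M_\Omega$ is not of weak
type $(1,1)$.
\end{thm}

Related counterexamples for singular integrals and for lacunary spherical means are given
in \cite{LM,Odd,Lac}. The proof of Theorem \ref{CJW} rests on a lower bound $c\log D$
for the arithmetic mean of the averages over $D$ rectangles. These rectangles are
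nested, so their union is a single rectangle. Moreover, their side lengths spread over
more than $2^D$ dyadic scales. The example does show that a kernel of tensor product
form can fail to give the weak type $(1,1)$. But because of this spread it leads to a
modulus of continuity with three logarithms in Question 2, and it does not reach the
threshold.

Our results are as follows.

\begin{thm}\label{main1}
Let $d\ge2$.
\begin{itemize}
\item[(a)] For every sequence $a$ as above,
$$
\sup_{S\in\mathcal S_d(a)}\|M_S\|\simeq 1+H(a),
$$
with constants depending only on $d$.
\item[(b)] If $H(a)=\infty$, then there exist $S\in\mathcal S_d(a)$ and
$0\le f\in L^1(\R^d)$ such that
$$
\limsup_{n\to\infty}\frac1{|2^{-n}S|}\int_{2^{-n}S}f(x-w)\,dw=\infty
\qquad\text{for every } x\in\R^d .
$$
\end{itemize}
\end{thm}

\begin{thm}\label{main2}
Let $d\ge2$.
\begin{itemize}
\item[(a)] Assume that $\theta\in\Theta$ and
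\begin{equation}\label{dini}
\int_0^{1/2}\frac{1-\theta(s)}{s\log(1/s)}\,ds<\infty .
\end{equation}
Then $\sigma^\theta_{N_1,\ldots,N_d}f\to f$ restrictedly almost everywhere, for every
$f\in L^1(\T^d)$. This applies in particular if
$1-\theta(s)=O((\log\log1/s)^{-\beta})$ as $s\to0^+$, with $\beta>1$.
\item[(b)] There exist $\theta\in\Theta$ with
$$
1-\theta(s)=O\big((\log\log1/s)^{-1}\big),\qquad s\to0^+,
$$
and $0\le f\in L^1(\T^d)$ such that
$$
\limsup_{N\to\infty}\sigma^\theta_{N,\ldots,N}f(x)=\infty
\qquad\text{for every } x\in\T^d .
$$
\end{itemize}
\end{thm}

So the answer to Question 1 is negative for each individual sequence of volumes. In
particular, there is a starlike set of finite area in the plane, symmetric about both
axes, whose dilates do not differentiate $L^1$. Question 2 is answered in the scale of
powers of the double logarithm, including the critical exponent.

The upper bound in Theorem \ref{main1} (a) is Theorem \ref{known}, and
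Theorem \ref{main2} (a) follows by the same standard argument. What is new are the lower
bounds. They come from a gluing operation on weighted families of rectangles. After a
suitable change of eccentricities, the lower bounds for two families add up, with
arbitrarily small loss and for arbitrary weights. When a family is glued to a copy of
itself there is a surplus, and the surpluses accumulate to the entropy. The operation
is also economical: it gives the lower bound $c\log D$ with $D$ rectangles spread over
only $D^{C\log\log D}$ dyadic scales.

The surplus arises because mass that has already served at fine scales is seen as a
constant background at coarse scales. This idea is borrowed from Ornstein's example for
the iterates of a self-adjoint operator \cite{Or}, in the form given by Tao \cite{Ta}.
We also use two devices from \cite{CJW}, namely the pairing of binary digits of the two
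coordinates and the insertion of idle digits.

Section \ref{sec:prel} introduces a dyadic model and relates it to the plane. The
positive results are proved in Section \ref{sec:pos}, and the gluing operation is the
subject of Section \ref{sec:glue}. The proofs of Theorems \ref{main1} and \ref{main2}
are completed in Sections \ref{sec:star} and \ref{sec:sum}, respectively. The latter ends
with a comment on what remains undecided about \eqref{dini}.

The letters $c$ and $C$ stand for positive finite constants that may vary from line to
line. Unless otherwise stated, they depend at most on $d$. We write $A\lesssim B$ or
$B\gtrsim A$ for $A\le CB$, and $A\simeq B$ if both $A\lesssim B$ and $B\lesssim A$.
We let $\N=\{0,1,2,\ldots\}$, and \emph{periodic} means of period $1$ in each variable.

\section{Preliminaries}
\label{sec:prel}

We first recall the summation lemma mentioned above. It holds on any measure space.

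\begin{lem}[{\cite[Lemma 2.3]{SW}}]\label{SW}
Let $g_k\ge0$ satisfy $|\{g_k>\lambda\}|\le1/\lambda$ for all $\lambda>0$, and let
$a_k>0$ have sum $1$. Then
$$
\Big|\Big\{\sum_k a_kg_k>\lambda\Big\}\Big|\lesssim\frac{1+H(a)}{\lambda},
\qquad\lambda>0 .
$$
\end{lem}

Let $\D$ be the space of pairs $(x,y)$ of binary sequences $x=(x_1,x_2,\ldots)$ and
$y=(y_1,y_2,\ldots)$. We give it the probability measure for which all the digits are
independent and uniformly distributed. For $i,j\in\N$, let $E_{i,j}$ be the conditional
expectation given the first $i$ digits of $x$ and the first $j$ digits of $y$. All our
functions on $\D$ depend on finitely many digits, so $E_{i,j}f$ is defined at every
point.

A \emph{family} $\F$ is a finite set of distinct \emph{shapes} $(i_k,j_k)\in\N^2$,
together with weights $c_k>0$. Its \emph{mass} is $\sum c_k$, and its averaging
operators are
$$
A_n^{\F}f=\sum_k c_k\,E_{n+i_k,\,n+j_k}f,\qquad n\in\N .
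$$
Let $\Gamma>0$ and let $L$ be a positive integer. We say that $\F$ \emph{has gain
$\Gamma$ at size $L$} if all its shapes lie in $[0,L]^2$ and there is a function
$f\ge0$ of mean $1$, depending only on the first $L$ digits of $x$ and of $y$, such that
\begin{equation}\label{gain}
\max_{0\le n\le L}A_n^{\F}f\ge\Gamma\qquad\text{at every point of }\D .
\end{equation}
We call $f$ a \emph{witness}.

This property persists if $\Gamma$ is decreased or $L$ is increased. If all the weights
are multiplied by a constant, so is the gain. Translating all the shapes by $(l,0)$,
with $l\in\N$, preserves the gain at size $L+l$. For this one lets the witness ignore the
first $l$ digits of $x$.

To pass from $\D$ to the plane, we insert idle digits, as in \cite[Lemma 2.1]{CJW}.
For $z\in\R^2$, let $\pi(z)\in\D$ consist of the binary digits in the places
$3,6,9,\ldots$ of the fractional parts of $z_1$ and $z_2$. For dyadic rationals we use
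the terminating expansion. Then $f\circ\pi$ is periodic and has the same mean as $f$.
The sets
$$
V_{i,j}=\big\{w\in\R^2:\ \tfrac14 8^{-i}\le|w_1|\le8^{-i},\ \
\tfrac14 8^{-j}\le|w_2|\le8^{-j}\big\},\qquad i,j\in\N,
$$
are pairwise disjoint.

\begin{lem}\label{real}
Let $f\ge0$ depend on finitely many digits. For all $z\in\R^2$ and $i,j\in\N$,
$$
\int_{V_{i,j}}f\circ\pi(z-w)\,dw\ge\frac{8^{-i-j}}{16}\,E_{i,j}f(\pi(z)).
$$
\end{lem}

\begin{proof}
Let $I\ni z_1$ and $J\ni z_2$ be the half-open dyadic intervals of lengths $8^{-i}$ and
$8^{-j}$. The mean of $f\circ\pi$ over $I\times J$ is $E_{i,j}f(\pi(z))$. Let $I'$ be the
last quarter of $I$ if $z_1$ lies in the first half of $I$, and the first quarter
otherwise. Define $J'$ in the same way. Then $z-I'\times J'\subset V_{i,j}$.

Passing from $I\times J$ to $I'\times J'$ fixes the digits in places $3i+1$ and $3i+2$ of
the first coordinate, and those in places $3j+1$ and $3j+2$ of the second. Since
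$f\circ\pi$ does not depend on these digits, its mean is unchanged.
\end{proof}

\section{The case of finite entropy}
\label{sec:pos}

For a box $R$, the operator $|R|^{-1}M_R$ becomes the Hardy--Littlewood maximal operator
over cubes after a linear change of variables. Its weak type $(1,1)$ constant is
therefore independent of $R$. The same bound holds on $\T^d$, when $M_R$ is applied to
periodic functions. To see this, restrict $t$ to a bounded interval, truncate the
function to $[-T,T]^d$ and let $T\to\infty$.

If $S=\bigcup R_k\in\mathcal S_d(a)$, then
$M_Sf\le\sum a_k|R_k|^{-1}M_{R_k}f$. So Lemma \ref{SW} gives Theorem \ref{known}, which
is the upper estimate in Theorem \ref{main1} (a).

We turn to Fourier series. By convexity, each $\theta\in\Theta$ can be written as
\begin{equation}\label{polya}
\theta(s)=\int_{[1,\infty)}(1-\rho|s|)_+\,d\nu(\rho)
\end{equation}
with a probability measure $\nu$. Indeed, $\nu$ is the image of the measure
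$u\,d\theta'(u)$ on $(0,1]$ under $u\mapsto1/u$. Conversely, each such $\nu$ defines a
function in $\Theta$. Let $K(u)=(\sin\pi u)^2/(\pi u)^2$ be the Fej\'er kernel of the
line, and put
$$
\varphi(u)=\int\rho^{-1}K(u/\rho)\,d\nu(\rho).
$$
Poisson's formula for the dilates of $K$ and Fubini's theorem show that
\begin{equation}\label{conv}
\sigma^\theta_{N_1,\ldots,N_d}f(x)=\int_{\R^d}f(x-w)\prod_{i=1}^dN_i\varphi(N_iw_i)\,dw
\end{equation}
for all $f\in L^1(\T^d)$ and all $x$.

\begin{proof}[Proof of Theorem \ref{main2} (a)]
Here the constants may depend on $\theta$. From \eqref{polya} we get
$\nu([\rho,\infty))\le1-\theta(1/\rho)$. Hence \eqref{dini} implies
$\int\log(2+\log\rho)\,d\nu(\rho)<\infty$. Since $K(u)\lesssim\min(1,u^{-2})$, we have
$$
\varphi(u)\lesssim\sum_{j\ge0}b_j2^{-j}\chi_{[-2^j,2^j]}(u),
\qquad\text{where}\quad b_j=\int_{[1,2^j]}\rho2^{-j}\,d\nu(\rho).
$$
Moreover,
$$
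\sum_jb_j\log(2+j)\lesssim\int\log(2+\log\rho)\,d\nu(\rho)<\infty .
$$
If $b_j\ge(2+j)^{-2}$, then $\log(1/b_j)\le2\log(2+j)$. Otherwise
$b_j\log(1/b_j)\lesssim(2+j)^{-3/2}$. Thus $(b_j)$ has finite entropy, and so has the
multiple sequence $(b_{j_1}\cdots b_{j_d})$.

Fix $\tau\ge1$ and let $R_{\mathbf j}=\prod_i[-2^{j_i},2^{j_i}]$ for $\mathbf j\in\N^d$.
When $\max N_i\le\tau\min N_i$, formula \eqref{conv} gives
$$
|\sigma^\theta_{N_1,\ldots,N_d}f|\lesssim\tau^d\sum_{\mathbf j\in\N^d}
b_{j_1}\cdots b_{j_d}\,|R_{\mathbf j}|^{-1}M_{R_{\mathbf j}}f .
$$
By Lemma \ref{SW}, the corresponding maximal operator is of weak type $(1,1)$ on
$\T^d$. The means converge uniformly for trigonometric polynomials, and the assertion
follows by density.
\end{proof}

\section{Gluing two families}
\label{sec:glue}

Let $\F_1$ and $\F_2$ be families with shapes in $[0,L]^2$, and let $B>L$ be an integer.
For $\Delta\in\{0,B\}$ we form a new family by translating the shapes of
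\begin{equation}\label{shift}
\F_1\ \text{ by }\ (0,B+\Delta)\qquad\text{and}\qquad
\F_2\ \text{ by }\ (B-\Delta,0),
\end{equation}
and taking the union, with the original weights. The two translates are disjoint. We
speak of a \emph{transversal gluing} if $\Delta=0$, and of a \emph{vertical gluing} if
$\Delta=B$. A transversal gluing adds the same number to all the sums $i_k+j_k$. A
vertical gluing leaves all the $i_k$ unchanged.

\subsection{The basic construction} \qquad\\
The following proposition holds for both kinds of gluing.

\begin{prop}\label{glue}
Let $\F_1$ and $\F_2$ have masses $\mu_1$ and $\mu_2$, and gains $\Gamma_1$ and
$\Gamma_2$ at size $L$. Put $\mu=\mu_1+\mu_2$. Let $\delta=2^{-r}$ with $r$ a positive
integer, let $p\in(0,1)$ be a multiple of $\delta$, and assume that
$$
0<\Lambda\le\min\Big(\frac{\Gamma_1}{p}+\mu_2,\ \frac{\Gamma_2}{1-p}\Big).
$$
Then the family $\F$ obtained by gluing with $B=4L+2r$ has gain $(1-\delta)^2\Lambda$
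at a size not exceeding $CL\delta^{-3}\log(2+\Lambda/\mu)$.
\end{prop}

\begin{proof}
Let $f_1$ and $f_2$ be witnesses for $\F_1$ and $\F_2$. We regard them as functions of two
binary strings of length $2L$. Split the initial digits of $x$ and $y$ into consecutive
blocks,
$$
x=(u,\ X,\ \xi,\ u',\ \ldots),\qquad
y=(y_1,\ldots,y_\Delta,\ v',\ Y,\ \eta,\ v,\ \ldots).
$$
Here $X$ and $Y$ have length $2r$, and $u,u',v,v',\xi,\eta$ have length $2L$. Thus $u'$
begins just after place $B$, and $v$ begins just after place $\Delta+B$. All the blocks
lie within the first $Q=3B$ places.

Put $w_1=p\delta$ and $w_2=(1-p)\delta$. These numbers are multiples of $4^{-r}$, so
there are sets $Y_0,X_0\subset\{0,1\}^{2r}$ of probabilities $w_1$ and $w_2$,
respectively. Let $\chi$ be the indicator function of the event
$\{X\notin X_0,\ Y\notin Y_0\}$. The complement of this event is a cross of measure
$$
w=1-(1-w_1)(1-w_2),\qquad \delta(1-\delta)\le w\le\delta .
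$$
At the center of the cross we place the function
$$
h=\frac{w}{w_1w_2}\,\chi_{X_0}(X)\,\chi_{Y_0}(Y)\,
f_1(u\oplus\eta,\,v)\,f_2(u',\,v'\oplus\xi),
$$
where $\oplus$ denotes digitwise addition modulo $2$. Its mean is $w$.

Let $0\le i,j\le2L$. The operator $E_{i,\Delta+B+j}$ keeps $v'$, $Y$ and $\eta$ fixed,
and integrates out $X$, $\xi$ and $u'$. Integration in $\xi$ and $u'$ turns the factor
$f_2$ into $1$, whatever $v'$ is. Hence
\begin{equation}\label{arm1}
E_{i,\Delta+B+j}\,h=\frac w{w_1}\,\chi_{Y_0}(Y)\,(E_{i,j}f_1)(u\oplus\eta,v).
\end{equation}
Similarly, $E_{B+i,\Delta+j}$ keeps $u$, $X$ and $\xi$ fixed, and integrates out $Y$,
$\eta$ and $v$. This gives
\begin{equation}\label{arm2}
E_{B+i,\Delta+j}\,h=\frac w{w_2}\,\chi_{X_0}(X)\,(E_{i,j}f_2)(u',v'\oplus\xi).
\end{equation}
So the same function $h$ serves $\F_1$ on one arm of the cross and $\F_2$ on the other.

We now fill the complement of the cross with smaller copies of the whole picture. Let
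$\tau\colon\D\to\D$ delete the first $Q$ digits of both sequences, and define
$$
g_0=1,\qquad g_{t+1}=h+\chi\cdot(g_t\circ\tau),\quad t\in\N .
$$
Each $g_t$ is nonnegative, has mean $1$ and depends only on the first $tQ$ digits of $x$
and $y$. Let $U_t$ be the set where $\chi\circ\tau^s=1$ for all $0\le s<t$. Its measure
is $(1-w)^t$. We claim that
\begin{equation}\label{claim}
\max_{0\le n\le tQ}A^{\F}_ng_t\ge(1-\delta)\Lambda\qquad\text{outside }U_t .
\end{equation}
For $t=0$ there is nothing to prove, since $U_0=\D$. Assume \eqref{claim} for $t$, and
consider a point outside $U_{t+1}$. There are three cases.

\noindent\textit{Case 1}: $X\in X_0$. For $0\le n\le L$, the shapes coming from $\F_2$
contribute the operators $E_{B+n+i_k,\Delta+n+j_k}$ to $A^{\F}_{n+\Delta}$. By
\eqref{arm2} and \eqref{gain}, we can choose $n$ so that
$$
A^{\F}_{n+\Delta}\,g_{t+1}\ge\frac w{w_2}\,\Gamma_2
\ge(1-\delta)\frac{\Gamma_2}{1-p}\ge(1-\delta)\Lambda .
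$$

\noindent\textit{Case 2}: $X\notin X_0$ and $Y\in Y_0$. By \eqref{arm1} and
\eqref{gain}, there is an $n$ with $0\le n\le L$ for which the shapes coming from $\F_1$
contribute at least $w\Gamma_1/w_1$ to $A_n^{\F}h$.

For this $n$, the shapes coming from $\F_2$ give the operators
$E=E_{B-\Delta+n+i_k,\,n+j_k}$. Both indices are at most $Q$, and $g_t$ has mean $1$.
Therefore $E(\chi\cdot(g_t\circ\tau))=E\chi$. The second index is at most $2L$, so $E$
integrates out $Y$. If $\Delta=0$, the first index is at least $B$ and $E$ keeps $X$
fixed. If $\Delta=B$, the first index is at most $2L$ and $E$ integrates out $X$. In
both cases $E\chi\ge(1-w_1)(1-w_2)=1-w$ at our point. Adding the two contributions, we
get
$$
A_n^{\F}g_{t+1}\ge\frac w{w_1}\,\Gamma_1+(1-w)\mu_2
\ge(1-\delta)\Big(\frac{\Gamma_1}p+\mu_2\Big)\ge(1-\delta)\Lambda .
$$

\noindent\textit{Case 3}: $\chi=1$. Then $\tau$ maps our point outside $U_t$. For
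$n\ge0$ we have
$$
A^{\F}_{Q+n}\,g_{t+1}\ge A^{\F}_{Q+n}\big(\chi\cdot(g_t\circ\tau)\big)
=\chi\cdot\big((A_n^{\F}g_t)\circ\tau\big),
$$
and the induction hypothesis applies. This proves \eqref{claim}.

It remains to take care of $U_t$. Let $t$ be the smallest positive integer with
$\mu\delta e^{\delta t/2}\ge\Lambda$, and put
$$
f=(1-\delta)g_t+\delta(1-w)^{-t}\chi_{U_t}.
$$
This function has mean $1$ and depends only on the first $tQ$ digits of $x$ and $y$.
Outside $U_t$, the estimate \eqref{claim} gives
$\max_{n\le tQ}A_n^{\F}f\ge(1-\delta)^2\Lambda$. On $U_t$ we have
$A^{\F}_{tQ}f=\mu f\ge\Lambda$, because $w\ge\delta/2$. The shapes of $\F$ lie in
$[0,Q]^2$, so $f$ is a witness at size $tQ$. Finally, $Q\lesssim L\delta^{-1}$ and
$t\lesssim\delta^{-2}\log(2+\Lambda/\mu)$.
\end{proof}

\subsection{Two consequences} \qquad\\
We first neglect the term $\mu_2$ in Proposition \ref{glue}. The result is that gains are
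almost additive.

\begin{lem}\label{add}
Let $\F_1$, $\F_2$, $\Gamma_1$, $\Gamma_2$, $L$ and $\mu$ be as in
Proposition \ref{glue}. Put $\Gamma=\Gamma_1+\Gamma_2$ and
$\gamma=\min(\Gamma_1,\Gamma_2)/\Gamma$. For $0<\varepsilon<1$ there is a gluing of
$\F_1$ and $\F_2$, of either prescribed kind, which has gain $(1-\varepsilon)\Gamma$ at a
size not exceeding $CL(\varepsilon\gamma)^{-3}\log(2+\Gamma/\mu)$.
\end{lem}

\begin{proof}
Let $\delta$ be the power of $2$ in $(\varepsilon\gamma/6,\varepsilon\gamma/3]$. Choose
a multiple $p$ of $\delta$ with $|p-\Gamma_1/\Gamma|\le\delta$. Then $0<p<1$, and both
$\Gamma_1/p$ and $\Gamma_2/(1-p)$ are at least $\Lambda=(1-\varepsilon/3)\Gamma$. Since
$(1-\delta)^2\ge1-\varepsilon/3$, Proposition \ref{glue} gives the result.
\end{proof}

Next we glue a family to itself, and now the term $\mu_2$ is essential.

\begin{lem}\label{block}
Let $N\in\N$ and $m>0$. There is a family of $2^N$ shapes, with equal weights and mass
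$m$, which has gain $m(1+N/32)$ at a size not exceeding $\exp(CN\log(N+1))$. It can be
chosen so that all the sums $i_k+j_k$ are equal. Alternatively, it can be chosen so that
all $i_k=0$.
\end{lem}

\begin{proof}
For $N=0$, take the shape $(0,0)$ and the witness $f=1$, with $L=1$.

Suppose that a family of mass $m$ has gain $\Gamma=\kappa m$ at size $L$, where
$\kappa\ge1$. Let $\rho$ be the power of $2$ in $(1/(16\kappa),1/(8\kappa)]$. We glue
the family to itself, with $p=1/2+\rho$ and $\delta=\rho/2$. Then
$$
\frac{\Gamma}{1-p}\ge2\Gamma(1+2\rho),\qquad
\frac\Gamma p+m\ge2\Gamma\Big(1-2\rho+\frac1{2\kappa}\Big)\ge2\Gamma(1+2\rho),
$$
so we may take $\Lambda=2\Gamma(1+2\rho)$. Further,
$$
(1-\delta)^2(1+2\rho)\ge(1-\rho)(1+2\rho)\ge1+\frac\rho2\ge1+\frac1{32\kappa}.
$$
After halving the weights, we have a family of mass $m$ with twice as many shapes. It
has gain $(\kappa+1/32)m$ at a size not exceeding $C\kappa^4L$.

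Repeat this step $N$ times, starting from $\kappa=1$. Use only transversal gluings for
the first alternative, and only vertical gluings for the second.
\end{proof}

\section{Starlike sets}
\label{sec:star}

Fix a sequence $a$ with sum $1$. For $s\ge1$, let
$$
I_s=\{k:\ 8^{-s}<a_k\le8^{1-s}\}.
$$
Only those $s$ for which $I_s$ is nonempty will be considered. Define
$N_s=\lfloor\log_2\#I_s\rfloor$ and $m_s=2^{N_s}8^{-s}$, so that
$\sum_{k\in I_s}a_k\le16m_s$. Then $1+H(a)\lesssim\sum_s sm_s$. The terms with $N_s\le s$
contribute at most $\sum s4^{-s}\le1\le16\sum m_s$ to the last sum. It follows that
\begin{equation}\label{entropy}
1+H(a)\lesssim\sum_sm_s(1+N_s).
\end{equation}

\begin{prop}\label{finite}
Let $\Sigma$ be a finite nonempty set of indices $s$. There are boxes $R_k\subset\R^2$
of areas $a_k$, for $k\in\bigcup_{s\in\Sigma}I_s$, whose union $P$ has the following
property. Given $t_0>0$, there is a periodic function $F\ge0$ of mean $1$ such that for
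every $z\in\R^2$
$$
\frac1{t^2}\int_{tP}F(z-w)\,dw\gtrsim\sum_{s\in\Sigma}m_s(1+N_s)
$$
for some $t\le t_0$ which is a power of $2$.
\end{prop}

\begin{proof}
Call a family \emph{balanced of order} $b\in\Z$ if $c_k=8^{b-i_k-j_k}$ for all its
shapes. For each $s\in\Sigma$, the first alternative of Lemma \ref{block} gives a
balanced family of $2^{N_s}$ shapes, with weights $8^{-s}$ and gain $m_s(1+N_s/32)$.

Two balanced families can be given the same order by translating one of them by some
$(l,0)$, and this does not change the gain. Their transversal gluing is then balanced.
By applying Lemma \ref{add} repeatedly, with $\varepsilon$ small, we merge all these
families into one balanced family $\F$, of order $b$ say, with gain
$$
\Gamma\ge\frac1{64}\sum_{s\in\Sigma}m_s(1+N_s).
$$
Let $f$ be a witness. We label the $2^{N_s}$ shapes of weight $8^{-s}$ by distinct
elements $k$ of $I_s$. Then $c_k<a_k$.

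Let $T(w_1,w_2)=(8^bw_1/4,\,w_2)$. The box
$$
P_k=T\big([-8^{-i_k},8^{-i_k}]\times[-8^{-j_k},8^{-j_k}]\big)
$$
has area $c_k$, and we enlarge it to a box $R_k$ of area $a_k$. For the indices $k$ not
used as labels, choose $R_k$ arbitrarily with area $a_k$. Define
$$
F(z)=f\circ\pi(2^qT^{-1}z),
$$
where the integer $q$ is so large that $F$ is periodic and $2^{-q}\le t_0$. The mean of
$F$ is $1$.

Let $t=2^{-q}8^{-n}$ with $n\in\N$, and write $z'=2^qT^{-1}z$. The set
$2^qT^{-1}(tP)$ contains the pairwise disjoint sets $V_{n+i_k,n+j_k}$. A change of
variables and Lemma \ref{real} give
\begin{align*}
\frac1{t^2}\int_{tP}F(z-w)\,dw
&\ge\frac{8^{b+2n}}4\sum_k\int_{V_{n+i_k,n+j_k}}f\circ\pi(z'-w)\,dw\\
&\ge\frac1{64}\,A_n^{\F}f(\pi(z')).
\end{align*}
For a suitable $n$, the right-hand side is at least $\Gamma/64$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We multiply each planar box by $[-1/2,1/2]^{d-2}$ and let $F$ depend on the first two
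variables only. Then Proposition \ref{finite} holds in $\R^d$, with $t^{-d}$ in place of
$t^{-2}$. We shall always take $t_0$ so small that $t_0P$ lies in the unit ball.

Consider the lower estimate in (a). Given $\Sigma$, complete $P$ to a set
$S\in\mathcal S_d(a)$ by choosing the remaining boxes arbitrarily. For a large integer
$l$, the function $f=F\chi_{[-l,l]^d}$ has $L^1$ norm $(2l)^d$, and
$$
M_Sf\gtrsim\sum_{s\in\Sigma}m_s(1+N_s)\qquad\text{on }[-l+1,l-1]^d .
$$
So $\|M_S\|$ is at least a constant times this sum. Now take the supremum over $\Sigma$
and use \eqref{entropy}.

For (b), assume that $H(a)=\infty$. By \eqref{entropy}, there are disjoint finite sets
$\Sigma_1,\Sigma_2,\ldots$ with $\sum_{s\in\Sigma_j}m_s(1+N_s)\ge4^j$. Apply
Proposition \ref{finite} to each $\Sigma_j$, with $t_0\le2^{-j}$, and call the resulting
set and function $P^{(j)}$ and $F_j$. The sets $P^{(j)}$ use disjoint sets of indices
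$k$. Hence one set $S\in\mathcal S_d(a)$ contains them all. The function
$$
f(x)=e^{-|x|}\sum_{j\ge1}2^{-j}F_j(x)
$$
is integrable, since each $F_j$ is periodic with mean $1$. For every $x$ and every $j$,
there is a power $t\le2^{-j}$ of $2$ such that
$$
\frac1{t^d}\int_{tS}f(x-w)\,dw
\ge\frac{e^{-|x|-1}2^{-j}}{t^d}\int_{tP^{(j)}}F_j(x-w)\,dw\gtrsim e^{-|x|}\,2^j .
$$
Since $|tS|\le t^d$, this proves (b).
\end{proof}

\section{Restricted summability}
\label{sec:sum}

\subsection{The counterexample} \qquad\\
At the critical exponent, each block given by Lemma \ref{block} will have only a small
gain. We obtain divergence by adding these gains, while keeping track of the sizes.

\begin{lem}\label{chain}
There are numbers $c_k>0$ and $d_k\in\N$, $k\ge1$, with the following properties.
\begin{itemize}
\item[(a)] $\sum c_k=1$, and $\sum_{d_k>r}c_k\lesssim1/\log r$ for $r\ge2$.
\item[(b)] For every $\Gamma>0$ there are a finite set $I$ of indices and an integer
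$e\ge\max_{k\in I}d_k$ such that the family of shapes $(0,e-d_k)$ with weights $c_k$,
$k\in I$, has gain $\Gamma$ at some size.
\end{itemize}
\end{lem}

\begin{proof}
For $j\ge1$, apply the second alternative of Lemma \ref{block} with $m=2^{-j}$ and
$N=\lfloor2^j/j\rfloor$. This gives a family $\F_j$ of mass $2^{-j}$ which has gain
$1/(32j)$ at a size not exceeding $\exp(C2^j)$. Define
$$
\Gamma_1=\frac1{32},\qquad
\Gamma_j=(1-2^{-j})\Big(\Gamma_{j-1}+\frac1{32j}\Big),\quad j\ge2 .
$$
Since $\prod_{j\ge2}(1-2^{-j})\ge1/2$, we have
$$
\frac1{64}\sum_{i=1}^j\frac1i\le\Gamma_j\le\frac j{32}.
$$
In particular $\Gamma_j\to\infty$.

Put $\G_1=\F_1$. For $j\ge2$, let $\G_j$ be the vertical gluing of $\G_{j-1}$ and $\F_j$,
in this order, provided by Lemma \ref{add} with $\varepsilon=2^{-j}$. Then $\G_j$ has
gain $\Gamma_j$ at some size $L_j$. In this application of the lemma,
$\gamma\ge j^{-2}$ and $\mu\ge1/2$. Therefore
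$$
\log L_j\le\max(\log L_{j-1},\,C2^j)+Cj,
$$
and it follows that $\log L_j\lesssim2^j$.

All the shapes of $\G_j$ have first coordinate $0$. Let $e_j$ be the largest second
coordinate, and define the \emph{depth} of a shape $(0,l)$ of $\G_j$ as $e_j-l$. By
\eqref{shift}, the step from $\G_{j-1}$ to $\G_j$ translates the old shapes rigidly and
places all the new ones below them. So the depth of a shape does not change at later
steps.

Let $c_k$ and $d_k$ be the weights and depths of all the shapes that ever appear. Then
(b) holds, and $\sum c_k=\sum2^{-j}=1$. A shape of depth greater than $L_j$ cannot be
present in $\G_j$, so $\sum_{d_k>L_j}c_k\le2^{-j}$. Together with $\log L_j\lesssim2^j$,
this gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (b)]
It is enough to treat $d=2$. In higher dimensions one lets $f$ depend on the first two
variables only. With $c_k$ and $d_k$ from Lemma \ref{chain}, define
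$$
\theta(s)=\frac12(1-|s|)_++\frac12\sum_kc_k(1-8^{d_k}|s|)_+ .
$$
This is of the form \eqref{polya}, so $\theta\in\Theta$. For small $s>0$, part (a) of the
lemma yields
$$
1-\theta(s)\le\sqrt s+\sum_{8^{d_k}>s^{-1/2}}c_k\lesssim\frac1{\log\log(1/s)} .
$$
Since $K\ge0$, and $K\gtrsim1$ on $[-1/2,1/2]$, the kernel in \eqref{conv} satisfies
\begin{equation}\label{lower}
N^2\varphi(Nw_1)\varphi(Nw_2)\gtrsim\sum_kc_kN^28^{-d_k}\,
\chi_{\{2N|w_1|\le1,\ 2N|w_2|\le8^{d_k}\}} .
\end{equation}

Given $j\ge1$, apply part (b) of the lemma with $\Gamma=4^j$. Let $\G$ be the resulting
family, with index set $I$ and integer $e$, and let $g$ be a witness. Choose an integer
$q\ge3e+j+1$, and put
$$
F_j(z)=g\circ\pi(z'),\qquad z'=(2^qz_1,\ 2^q8^{-e}z_2).
$$
Then $F_j$ is periodic and nonnegative, with mean $1$. Let $N=2^{q-1}8^n$, where
$n\in\N$. The map $w\mapsto w'$ has Jacobian $4^q8^{-e}$. For $k\in I$ it takes the $k$th
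rectangle in \eqref{lower} onto
$$
\{|w'_1|\le8^{-n},\ |w'_2|\le8^{-n-e+d_k}\}\supset V_{n,\,n+e-d_k}.
$$
Hence \eqref{conv}, \eqref{lower} and Lemma \ref{real} imply
$$
\sigma^\theta_{N,N}F_j(z)\gtrsim\sum_{k\in I}c_k\,E_{n,\,n+e-d_k}\,g(\pi(z'))
=A_n^{\G}g(\pi(z')).
$$
So for every $z$ there is an $N\ge2^j$ with $\sigma^\theta_{N,N}F_j(z)\gtrsim4^j$.

Finally, let $f=\sum_j2^{-j}F_j\in L^1(\T^2)$. The kernel in \eqref{conv} is
nonnegative. Therefore, for every $z$ and every $j$, there is an $N\ge2^j$ with
$\sigma^\theta_{N,N}f(z)\gtrsim2^j$.
\end{proof}

\subsection{Comment on sharpness} \qquad\\
Theorem \ref{main1} is exact for every sequence of volumes. Theorem \ref{main2} is exact
in the scale of the moduli $(\log\log1/s)^{-\beta}$. We do not claim that \eqref{dini} is
the exact condition for an arbitrary modulus of continuity.

The remaining margin can be seen in the dyadic model. For a family of mass $1$ with
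shapes in $[0,L]^2$ and $L$ large, Doob's inequality and Lemma \ref{SW} bound the gain by
$C\log L$. Lemma \ref{block} produces the gain $c\log L/\log\log L$. The factor
$\log\log L$ comes from the number of steps needed to fill $\D$ with thin crosses in
Proposition \ref{glue}. We do not know whether it can be removed.

\end{document}
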